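# Detecting even holes in O(m³n⁵) time without a decomposition theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang and Lu proved that an even hole in a connected graph with $n$ vertices and $m$ edges can be found in $O(m^3n^5)$ time. We give a short, self-contained proof. It uses no decomposition theorem, no 2-joins and no three-in-a-tree algorithm. The algorithm consists of enumeration and breadth-first search.

## 1. Introduction

A *hole* is an induced cycle of length at least four. We prove the following.

**Theorem** (Chang and Lu [1]). *Given a connected graph with $n$ vertices and $m$ edges, one can find an even hole, or determine that there is none, in $O(m^3n^5)$ time.*

**Previous work.** There have been two approaches to detecting even holes.

The first is decomposition. Conforti, Cornuéjols, Kapoor and Vušković [7] obtained a running time of about $O(n^{40})$, and da Silva and Vušković [9] obtained $O(n^{19})$. Chang and Lu's proof uses:

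- the decomposition theorem of [9], a 40-page paper;
- the three-in-a-tree algorithm [6], a 31-page paper;
- results on finding and decomposing along 2-joins [2, 12];
- several lemmas from [5].

Lai, Lu and Thorup [11] sped up the two bottlenecks of that algorithm. Their $O(m^2n^5)$ is the best bound known.

The second approach is direct search. It avoids the decomposition theorem but has been much slower. Chudnovsky, Kawarabayashi and Seymour [5] obtained $O(n^{31})$. Chiu, Lai and Lu [3] obtained $O(m^7n^9)$, with an algorithm that also finds a shortest even hole.

**What is new.** We prove the theorem by direct search, using no outside result. The contribution is the simpler proof; we do not improve the bound of [11].

We insert the vertices one at a time, so we may assume that $G-v$ has no even hole for a known vertex $v$. After deleting some vertices, a shortest even hole either consists of $v$ and a shortest path, or has a shortcut. The shortcut and the arc it bypasses have different parities, so knowing both is enough to find an even hole. The main new step, Lemma 2, shows that one more shortest-path computation finds a substitute for the bypassed arc. That lemma is applied inside $G-v$, where every hole is odd, whatever its length.

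**Borrowed ideas.** Deleting vertices with many neighbours on the hole ("cleaning") and choosing an extremal shortcut follow [5, 7]. Lemmas 3 and 4 are variants of lemmas in [5] and [1], and are proved here from scratch. Jewels come from [4], and we use a general form as in [8]. Tie-breaking by weights is taken from [8]. The bound on the number of maximal cliques is due to Farber [10]. Lemma 1 restates the standard fact that thetas, prisms and even wheels contain even holes.

**Notation.** The length $|P|$ of a path or cycle is its number of edges. For a path $P$, its interior is $P^*$, and $P[a,b]$ is its subpath between $a$ and $b$. The set $N[X]$ consists of $X$ and all neighbours of its vertices. Two sets are *anticomplete* if they are disjoint and no edge joins them. In an even-hole-free graph every induced cycle, triangles included, is odd.

## 2. Shortest paths in even-hole-free graphs

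**Lemma 1.** *Let $D$ be a hole in an even-hole-free graph, and let $R$ be an induced path disjoint from $D$, with ends $r,r'$ (possibly equal). Let $I,I'$ be subpaths of $D$ such that $r$ is adjacent to the ends of $I$, $r'$ is adjacent to the ends of $I'$, and every edge between $R$ and $D$ joins $r$ to $I$ or $r'$ to $I'$. Suppose that either*

- *$I$ and $I'$ are disjoint and are not two adjacent single vertices, or*
- *$r\ne r'$, and $I$ and $I'$ are distinct edges.*

*Then the number of edges between $R$ and $D$ is odd.*

*Proof.* Let there be $t$ such edges. Draw them and $R$ inside $D$ without crossings. This divides the inside of $D$ into $t$ faces. By the hypotheses, each face is bounded by an induced cycle, which is odd. Each edge of $D$ lies on one of these cycles, and each other edge lies on two. Hence $t\equiv|D|\equiv1\pmod 2$. ∎

Taking $R$ to be one vertex shows that a vertex outside $D$ with a positive even number of neighbours on $D$ has exactly two, and they are adjacent.

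**Lemma 2.** *Let $D$ be a hole in an even-hole-free graph. Let $f,g$ be nonadjacent vertices of $D$, and let $F,A$ be the two $f$–$g$ paths of $D$. Let $Z$ be a vertex set containing $A^*$ and disjoint from $N[F^*]$. Call an induced $f$–$g$ path with interior in $Z$ a **route**.*

*Let $\Lambda$ be an induced path disjoint from $D$ whose first vertex $\lambda$ is its only vertex with neighbours on $D$. Suppose that one of the following holds.*

*(i) $\lambda$ has exactly one neighbour on $D$. It lies in $F^*$ and is adjacent to neither $f$ nor $g$.*

*(ii) The neighbours of $\lambda$ on $D$ are two adjacent vertices of $F^*$. Moreover, if $z\in Z\setminus A$ has an odd number of neighbours on $A$, then they are consecutive and $z$ has no neighbour on $\Lambda$.*

*Then every shortest route is anticomplete to $\Lambda$.*

*Proof.* Every route forms a hole with $F$. Every $f$–$g$ walk in $Z\cup\{f,g\}$ has a route among its vertices. If the walk is no longer than a shortest route, it is itself a shortest route.

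Suppose that a shortest route $Q$ is not anticomplete to $\Lambda$. Truncate $\Lambda$ at its first vertex $d$ with a neighbour on $Q$. Since $\lambda\notin Q$, the truncated path is disjoint from $Q$. In case (i), also replace $A$ by a route that is shortest among those anticomplete to $\Lambda$, and replace $D$ by $F\cup A$. The hypotheses still hold.

Call $z\in Z\setminus A$ *exposed* if it has a neighbour on $A$ and there is a $z$–$\lambda$ path with interior outside $N[D]$. Lemma 1, applied to a shortest such path, gives:

**(1)** *In case (i), an exposed vertex has exactly two neighbours on $A$, and they are adjacent. In case (ii), it has an odd number of neighbours on $A$, they are consecutive, and it has no neighbour on $\Lambda$.*

We next prove:

**(2)** *Every neighbour of $d$ on $Q$ has a neighbour on $A$.*

Suppose that some such neighbour $q$ has none. Let $r,r'$ be the nearest vertices of $Q$ on either side of $q$ that have neighbours on $A$. They lie outside $A$, and both are exposed, through $q$ and $\Lambda$.

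They have no common neighbour $c$ on $A$. Otherwise $Q[r,r']=rqr'$, because $Q$ is shortest, and $rqr'c$ is a 4-hole. By (1), their neighbour sets on $A$ are therefore disjoint subpaths with an even number of vertices in total. By Lemma 1 applied to $Q[r,r']$, these subpaths are adjacent single vertices $c$ and $c'$ respectively. In particular, we are in case (ii).

Since $Q$ is shortest, $|Q[r,r']|\le3$. This path forms a hole with $c,c'$, and the hole is odd, so $Q[r,r']=rqr'$. Delete from $D$ the edge $cc'$ and the edge joining the two neighbours of $\lambda$. Let $W$ be the resulting path that contains $c$. By (1), neither $r$ nor $r'$ has a neighbour on $\Lambda$. Hence both
$$W\cup\Lambda\cup\{q,r\}\qquad\text{and}\qquad W\cup\Lambda\cup\{q,r',c'\}$$
induce holes. Their lengths differ by one, a contradiction. This proves (2).

Thus every neighbour of $d$ on $Q$ is exposed, and (1) shows that we are in case (i). Applying Lemma 1 to $\Lambda$ and the hole formed by $F$ and a route gives:

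**(3)** *Every route with its vertices in $A\cup Q$ contains an even number of neighbours of $d$.*

Let $y$ be the first neighbour of $d$ on $Q$, starting from $f$. Let $c,c'$ be its neighbours on $A$, with $c$ nearer to $f$. By (3), $Q[f,y]$ followed by $A[c',g]$ is not a route. So $Q[f,y]-y$ is not anticomplete to $A[c',g]$. These two paths therefore yield a route anticomplete to $\Lambda$, of length at most $|Q[f,y]|+|A[c',g]|$. The choice of $A$ gives $|A[f,c']|\le|Q[f,y]|$.

Consequently $A[f,c]$ followed by $Q[y,g]$ is a shortest route, and it contains the same neighbours of $d$ as $Q$. Replace $Q$ by it.

By (3), $d$ has another neighbour on $Q$. Let $r$ be the first vertex after $y$ on $Q$ with a neighbour on $A$. As $Q$ is induced, $r$ has no neighbour on $A[f,c]$. Also $r\notin A$, since otherwise its predecessor would be $y$, forcing $r=c'$. By (2), no vertex strictly between $y$ and $r$ is adjacent to $d$. There are three cases.

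- *$r$ is adjacent to $d$.* By (1), its neighbours on $A$ form an edge, which differs from $cc'$. Then $Q[y,r]$ contradicts Lemma 1.
- *$r$ is not adjacent to $d$, and its last neighbour $e$ on $A$ is not $c'$.* Then $Q[f,r]$ followed by $A[e,g]$ is a route with exactly one neighbour of $d$, contrary to (3).
- *$r$ is not adjacent to $d$, and its only neighbour on $A$ is $c'$.* Then $A[f,c']$ followed by $Q[r,g]$ is no longer than $Q$, so it is a route. It has exactly one fewer neighbour of $d$ than $Q$, contrary to (3). ∎

## 3. Cleaning

In this section $G$ has no 4-hole, and $C$ is a shortest even hole of $G$, of length $\ell$.

A vertex $x\notin C$ is *major* if its neighbours on $C$ do not lie in a three-vertex subpath of $C$. Its *sectors* are the arcs of $C$ between consecutive neighbours of $x$. A sector has length at most $\ell-3$, so with $x$ it forms an induced cycle shorter than $C$. Hence **every sector is odd, and $x$ has an even number of neighbours on $C$.**

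A major vertex is *big* if it has three pairwise nonadjacent neighbours on $C$. It then has at least four neighbours on $C$. The other vertices outside $C$ are easy to describe:

- A major vertex that is not big has either exactly two neighbours on $C$, or four that form two disjoint edges.
- The neighbours on $C$ of a non-major vertex are consecutive, since there is no 4-hole.

For distinct big vertices $x,y$, a *link* is a minimal subpath of $C$ containing a neighbour of each. A common neighbour on $C$ is a link of length zero.

**(L1)** *If $x,y$ are adjacent, every link is even.*

Indeed, a link together with $x,y$ induces a cycle. This cycle omits at least three vertices of $C$, so it is shorter than $C$ and hence odd.

**(L2)** *If $x,y$ are nonadjacent, any two anticomplete links have different parities.*

Otherwise the two links and $x,y$ induce an even hole. It omits at least two neighbours of $x$ on $C$ and at least two of $y$. As it is not shorter than $C$, it omits exactly two vertices of $C$. These are nonadjacent common neighbours of $x$ and $y$, giving a 4-hole.

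**Lemma 3.** *Let $x,y$ be nonadjacent big vertices. There is a sector $A$ of $x$, with ends $a,b$, satisfying the following, where $a'$ is the neighbour of $a$ on $C$ outside $A$.*

1. *$y$ is adjacent to $a'$, and all its other neighbours on $C$ lie in $A$.*
2. *$A$ contains an even link with end $a$ and an odd link with end $b$.*
3. *One of $a,a'$ is a common neighbour of $x$ and $y$.*

We call $a'$ the *extra* neighbour of $y$.

*Proof.* Call a sector $A$ of $x$ *occupied* if $y$ has a neighbour in $A^*$. If its ends are $a,b$, it then contains a link $A_a$ with end $a$ and a link $A_b$ with end $b$. All sectors of $x$ and $y$ are odd. So these two links have the same parity exactly when $y$ has an even number of neighbours in $A$.

Suppose this number is even for every occupied sector. By (L2), the neighbours of $y$ in each occupied sector are then two adjacent vertices. Take three pairwise nonadjacent neighbours of $y$ on $C$. Each is either an even link by itself, or interior to an occupied sector whose two links have the same parity. Assign it that parity. Two of the three get the same parity, and no occupied sector contains both. In each case we contradict (L2):

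- If both are adjacent to $x$, they are anticomplete links.
- If just one is adjacent to $x$, it is adjacent to at most one end of the other's sector. So it is anticomplete to one of that sector's links.
- Otherwise they lie in different sectors. Since $x$ is big, one of the two arcs between these sectors has length at least two. The links of the two sectors at the ends of that arc are anticomplete.

So some occupied sector $A$ contains an odd number of neighbours of $y$, and hence links of both parities. By (L2), no link is anticomplete to $A$. Let $a',b'$ be the neighbours of $a,b$ on $C$ outside $A$. The path $C-(A\cup\{a',b'\})$ contains a neighbour of the big vertex $x$, so it contains none of $y$. By parity, $y$ is adjacent to exactly one of $a',b'$, say $a'$.

Now $a'$ and $A_a$ form a sector of $y$. Thus $A_a$ is even and $A_b$ is odd. Finally, if neither $a$ nor $a'$ is a common neighbour, then $aa'$ is an odd link. It is anticomplete to $A_b$, because $y$ has at least three neighbours in $A$. This contradicts (L2). ∎

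**Lemma 4.** *Either the big vertices form a clique, or there is an edge of $C$ such that every big vertex is adjacent to at least one of its ends.*

*Proof.* Let $x,y$ be nonadjacent big vertices, and write $N_C$ for neighbours on $C$. By Lemma 3 we can label $C$ as $u_1,\dots,u_\ell=u_0$ so that
$$\{u_0,u_p\}\subseteq N_C(x)\subseteq\{u_0,\dots,u_p\},\qquad \{u_q,u_1\}\subseteq N_C(y)\subseteq\{u_q,\dots,u_\ell,u_1\}.$$
Here $p<q$, $p$ is odd, $q$ is even, and $x,y$ have a common neighbour $w\in\{u_0,u_1\}$. As $x,y$ are big, $p\ge5$ and $q\le\ell-4$. The reflection $u_t\mapsto u_{\ell+1-t}$ exchanges the roles of $x$ and $y$.

Suppose that a big vertex $z$ is adjacent to neither $u_0$ nor $u_1$. Since $xwyz$ is not a 4-hole, we may assume by symmetry that $z$ is not adjacent to $x$. Lemma 3 applied to $y,z$ gives:

**(†)** *If $z$ is not adjacent to $y$ and has a neighbour among $u_3,\dots,u_{q-2}$, then $u_{q+1}\in N_C(z)\subseteq\{u_2,\dots,u_{q+1}\}$, and $y,z$ have a common neighbour $w''\in\{u_q,u_{q+1}\}$.*

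Indeed, the sector of $y$ in that lemma must be $u_1\cdots u_q$, and the extra neighbour cannot be $u_0$.

Now apply Lemma 3 to $x,z$, obtaining a sector $A$ of $x$.

*Case 1: $A=u_p\cdots u_\ell$.* The extra neighbour of $z$ is $u_{p-1}$, and $x,z$ have a common neighbour $w'\in\{u_{p-1},u_p\}$. The path $u_1\cdots u_{p-1}$ is an odd link of $y,z$, so they are nonadjacent by (L1). By (†), $N_C(z)\subseteq\{u_{p-1},\dots,u_{q+1}\}$. As $z$ is big, $q-p\ge2$. Then $xwyw''zw'$ is a 6-hole, although $\ell>6$.

*Case 2: $A=u_i\cdots u_j$ with $0\le i<j\le p$.* If $i\le1$, neither $u_{i-1}$ nor $u_i$ is a common neighbour of $x,z$, so the extra neighbour is $u_{j+1}$. Thus, whatever $i$ is, $N_C(z)\subseteq\{u_2,\dots,u_{j+1}\}$. Since $z$ has at least four neighbours on $C$, one lies among $u_3,\dots,u_{p-1}$. By (†), $z$ is adjacent to $y$.

Choose a link $T$ of $x,y$ and a link $T'$ of $x,z$ as follows.

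- If $i\ge2$, let $T=u_h\cdots u_\ell$, where $h\le\ell$ is largest with $u_h$ adjacent to $y$. This link is even, and $h\ge q+2$. Let $T'$ be the odd link in $A$.
- If $i\le1$, then $j\le p-2$ because $x$ is big. Let $T$ be the odd link $u_p\cdots u_q$. Let $T'$ be the even link in $A$, which ends at $u_j$ and lies in $u_2\cdots u_j$.

In both cases $T$ is anticomplete to $T'\cup\{z\}$, and $y$ has no neighbour on $T'$. So $x,T,y,z,T'$ form a hole of even length $|T|+|T'|+5$. It contains just one vertex from each of $N_C(y)$ and $N_C(z)$. These two sets each have size at least four and share at most one vertex. The hole therefore omits at least five vertices of $C$ and is shorter than $C$, a contradiction. ∎

**Lemma 5.** *Given a graph with no 4-hole, one can list $O(m^2+n^2)$ vertex sets in $O(m^2n+n^4)$ time with the following property. For every shortest even hole $C$, some listed set is disjoint from $C$ and contains all its big vertices.*

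*Proof.* List every maximal clique. For every path $abcd$, also list $N[\{b,c\}]\setminus\{a,b,c,d\}$.

If some edge $bc$ of $C$ is as in Lemma 4, a set of the second kind works. Otherwise the big vertices lie in a maximal clique. That clique is disjoint from $C$, since a vertex in both would be adjacent to every big vertex.

It remains to list the maximal cliques. Order the vertices and put $V_i=\{v_1,\dots,v_i\}$. For a maximal clique $K$, let $i\ge 1$ be least such that $K\cap V_h$ is a maximal clique of $G[V_h]$ for all $h\ge i$. Then $K$ is the greedy extension of $K\cap V_i$ in this order.

If $i=1$, then $K\cap V_i=\{v_1\}$. Otherwise some $v_j\in V_{i-1}\setminus K$ is adjacent to all of $K\cap V_{i-1}$. It follows that $v_i\in K$ and that $v_i,v_j$ are nonadjacent. Their common neighbours form a clique, as there is no 4-hole. So $K\cap V_i$ consists of $v_i$ and their common neighbours in $V_i$. This leaves $O(n^2)$ candidates for $K$, each built and checked in $O(n^2)$ time. ∎

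## 4. The algorithm

Let the input graph have vertices $v_1,\dots,v_n$, with $n\ge2$. Throughout, $n$ and $m\ge n-1$ refer to the input graph.

Give $v_t$ weight $2^n+2^{t-1}$. Distinct vertex sets have distinct total weights, and a set with fewer vertices is lighter.

A *jewel* is a pair $(A,P)$ of induced paths of different parities, with the same nonadjacent ends $a,b$, such that some $a$–$b$ path has its interior outside $N[A^*\cup P^*]$. If $B$ is a shortest such path, then one of $A\cup B$ and $P\cup B$ is an even hole.

We use two subroutines. Each takes $O(m)$ time, and gives up if a required path does not exist.

**Close$(A,P)$.** Check that $(A,P)$ is a jewel, finding $B$ by breadth-first search. If so, output the even hole.

**Try$(H,P,S,T)$.** Here $H$ is a vertex set, $P$ is an $a$–$b$ path, $S$ is an $a$–$f$ path and $T$ is a $b$–$g$ path. Find a shortest $f$–$g$ path $Q$ with interior in
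$$Z=H\setminus N\big[(P\cup S\cup T)\setminus\{f,g\}\big],$$
and call Close$(S\cup Q\cup T,\,P)$. If $f=g$, then $Q$ is that single vertex.

The algorithm stops as soon as it finds an even hole.

**Step 0.** Search for a 4-hole. Then call Close on every pair of paths with the same ends and total length at most 9.

Next, for $t=1,\dots,n$ in order, run Steps 1 and 2 in the graph $G$ induced by $\{v_1,\dots,v_t\}$, with $v=v_t$.

**Step 1.** Put $H=V(G)\setminus N[v]$. For every seven-vertex path $fa'axbb'g$, call Try$(H,\,axb,\,aa'f,\,bb'g)$.

**Step 2.** For every set $X$ listed by Lemma 5, put $H=V(G)\setminus(N[v]\cup X)$ and do the following.

- (a) For all distinct $a,b\ne v$, compute the lightest $a$–$b$ path $\gamma(a,b)$ with interior in $H$, if there is one. Test whether it forms an even hole with $v$.
- (b) For all $a,b,f,g$ for which the paths exist, call Try$(H,\gamma(a,b),\gamma(a,f),\gamma(b,g))$.

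If nothing is found, report that there is no even hole.

**Running time.** Up to a constant number of choices, a closed walk of length at most 9 is specified by four edges and one vertex. So Step 0 takes $O(m^5n)$ time, which is $O(m^3n^5)$.

For each $t$, Step 1 makes $O(m^3n)$ calls and takes $O(m^4n)$ time, which is $O(m^3n^3)$.

For each $t$, Step 2 considers $O(m^2)$ sets $X$. For each set, we compute the paths $\gamma$ by breadth-first search from every vertex, always choosing the predecessor with the lightest path. The weights have $O(n)$ bits, so this takes $O(mn^2)$ time. Part (b) takes $O(mn^4)$ time.

Each $t$ therefore costs $O(m^3n^4)$, and the total is $O(m^3n^5)$.

## 5. Correctness

The algorithm outputs only even holes. Suppose that the input has an even hole and that Step 0 finds none. Consider the least $t$ for which $G$ has an even hole, so that **$G-v$ is even-hole-free**. We show that Step 1 or Step 2 succeeds for this $t$.

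Let $C$ be the lightest even hole of $G$. It is a shortest even hole and contains $v$. Write $L=C-v=c_1\cdots c_{\ell-1}$ and $L[i,j]=c_i\cdots c_j$.

For $i<j$, a *bypass* of $L[i,j]$ is an induced $c_i$–$c_j$ path $P$ that is lighter than $L[i,j]$ and whose interior is anticomplete to $C-L[i,j]$. Replacing $L[i,j]$ by $P$ gives a hole lighter than $C$, which must be odd. Since Step 0 found nothing, we obtain:

**(J)** *If $P$ is a bypass of $L[i,j]$, then $(L[i,j],P)$ is a jewel. Its total length is odd and therefore at least 11. In particular, $j-i\ge6$.*

Call a vertex outside $C$ *thin* if its neighbours on $C$ are at most three consecutive vertices, or form two disjoint edges.

**Lemma 6.** *Let $L^*\subseteq H\subseteq V(G)\setminus N[v]$, and let $P=c_ip_1\cdots p_kc_j$ be a bypass with interior in $H\setminus C$. Suppose that the edges between $P^*$ and $C$ are exactly those from $p_1$ to $c_i,\dots,c_{i+\alpha}$ and from $p_k$ to $c_{j-\beta},\dots,c_j$. Let $s\in\{2,3\}$ exceed both $\alpha$ and $\beta$. If $\alpha=1$ or $\beta=1$, suppose also that every vertex of $H\setminus C$ is thin.*

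*Then* Try$(H,P,L[i,i+s],L[j-s,j])$ *finds an even hole.*

*Proof.* Put $f=c_{i+s}$ and $g=c_{j-s}$. By (J), $i+s\le j-s$. If $f,g$ are equal or adjacent, Try calls Close$(L[i,j],P)$ and succeeds.

Otherwise $P^*$ and $L[i+\alpha,j-\beta]$ form a hole $D$ of $G-v$. Let $A=L[i+s,j-s]$, and let $F$ be the other $f$–$g$ path of $D$. The set $Z$ used by Try contains $A^*$ and avoids $N[F^*]$. So the path $Q$ it computes is a shortest route in the sense of Lemma 2.

We claim that $Q$ is anticomplete to $\{c_1,\dots,c_{i-1}\}$. We may assume $i>1$, and apply Lemma 2 in $G-v$.

- If $\alpha=0$, take $\Lambda=c_{i-1}\cdots c_1$. Its only neighbour on $D$ is $c_i$, so (i) holds.
- If $\alpha=2$, take $\Lambda=c_i\cdots c_1$. Its only neighbour on $D$ is $p_1$, so (i) holds.
- If $\alpha=1$, take $\Lambda=c_i\cdots c_1$. The neighbours of $c_i$ on $D$ are the adjacent vertices $p_1,c_{i+1}$. Let $z\in Z\setminus A$ have an odd number of neighbours on $A$. Then $z\notin C$, $z$ is thin, and $z$ is adjacent to neither vertex of $C$ just outside $A$. If its neighbours on $C$ formed two disjoint edges, an even number would lie on $A$. So they are consecutive and all lie on $A$. Thus (ii) holds.

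This proves the claim. By symmetry, $Q$ is anticomplete to $\{c_{j+1},\dots,c_{\ell-1}\}$. It is also anticomplete to $v$.

Hence $A'=L[i,i+s]\cup Q\cup L[j-s,j]$ is an induced path whose interior is anticomplete to $C-L[i,j]$. Both $F\cup A$ and $F\cup Q$ are holes of $G-v$, so $A$ and $Q$ have the same parity. Therefore $(A',P)$ is a jewel, and Close succeeds. ∎

### Case 1: some major vertex outside $N[v]$ has exactly two neighbours on $C$

Let this vertex be $x$, with neighbours $c_i,c_j$. Then $c_ixc_j$ is a bypass. Step 1 succeeds by Lemma 6, with $\alpha=\beta=0$ and $s=2$.

### Case 2: there is no such vertex

In Step 2, take a set $X$ that avoids $C$ and contains all big vertices. Then $L^*\subseteq H$, and every vertex of $H\setminus C$ is thin. Each path $\gamma(a,b)$ is induced and unique, and each of its subpaths is the path $\gamma$ between its own ends.

For $i<j$, call $\gamma(c_i,c_j)$ a *shortcut* if it differs from $L[i,j]$. If there is no shortcut, then $L=\gamma(c_1,c_{\ell-1})$ and Step 2(a) finds $C$. Otherwise let $k+1$ be the least length of a shortcut. Then $k\ge1$, and:

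**(M)** *If $c_i,c_j$ are joined by a path of length at most $k$ with interior in $H$, then $\gamma(c_i,c_j)=L[i,j]$.*

A shortcut of length $k+1$ has no interior vertex on $C$. Otherwise, splitting it at that vertex and applying (M) would put it inside $L$. Also, if $k\ge2$, then $H$ contains no major vertex, since its first and last neighbours on $L$ would be joined by a shortcut of length two.

Choose a shortcut $P=\gamma(c_i,c_j)=c_ip_1\cdots p_kc_j$ with $j-i$ as large as possible. No $p_r$ has a neighbour $c_h$ with $h<i$. Otherwise $c_hp_r\cdots p_kc_j$ would have length at most $k+1<j-h$, and $\gamma(c_h,c_j)$ would contradict the choice of $P$. The same holds for $h>j$. So **$P$ is a bypass.**

Suppose that some $p_r$ with $1<r<k$ has a neighbour $c_h$. Then $i<h<j$, and (M) gives $L[i,h]=\gamma(c_i,c_h)$ and $L[h,j]=\gamma(c_h,c_j)$. Step 2(b), with $f=g=c_h$, calls Close$(L[i,j],P)$ and succeeds.

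We may therefore assume that, within $P^*$, only $p_1$ and $p_k$ have neighbours on $C$. Then Lemma 6 applies:

- If $k=1$, then $j-i\ge6$ forces the neighbours of the thin vertex $p_1$ to be $c_i,c_{i+1},c_{j-1},c_j$. Take $\alpha=\beta=1$ and $s=2$.
- If $k\ge2$, then $p_1,p_k$ are not major, so $\alpha,\beta\le2$. Take $s=3$.

It remains to check that Step 2(b) makes the call in Lemma 6. For this it suffices to show that **every subpath $L[h,h+s]$ equals $\gamma(c_h,c_{h+s})$.**

For $k\ge3$ this follows from (M). So let $k\le2$, which gives $s=k+1$, and suppose that $\gamma(c_h,c_{h+s})$ is a shortcut. It has length $k+1$, so its interior $U$ avoids $C$.

Every neighbour of $U$ on $C$ is a vertex of $L$ with index between $h-2$ and $h+s+2$. For $k=1$, this is because the single vertex of $U$ is thin and adjacent to both $c_h$ and $c_{h+2}$. For $k=2$, it is because each vertex of $U$ is non-major and adjacent to $c_h$ or $c_{h+3}$.

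Let $c_a,c_b$ be the first and last neighbours of $U$ on $L$, and let $P'$ be an induced path between them with interior in $U$. Since $U$ is lighter than the interior of $L[h,h+s]$, the path $P'$ is a bypass of $L[a,b]$. But
$$|P'|+|L[a,b]|\le s+(s+4)\le10,$$
contrary to (J).

Thus Step 2 succeeds, and the theorem is proved. ∎

## References

1. H.-C. Chang and H.-I. Lu. A faster algorithm to recognize even-hole-free graphs. *J. Combin. Theory Ser. B* 113 (2015), 141–161. arXiv:1311.0358.
2. P. Charbit, M. Habib, N. Trotignon and K. Vušković. Detecting 2-joins faster. *J. Discrete Algorithms* 17 (2012), 60–66.
3. Y.-C. Chiu, K.-Y. Lai and H.-I. Lu. Improved algorithms for recognizing perfect graphs and finding shortest odd and even holes. arXiv:2207.07613.
4. M. Chudnovsky, G. Cornuéjols, X. Liu, P. Seymour and K. Vušković. Recognizing Berge graphs. *Combinatorica* 25 (2005), 143–186.
5. M. Chudnovsky, K. Kawarabayashi and P. Seymour. Detecting even holes. *J. Graph Theory* 48 (2005), 85–111.
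6. M. Chudnovsky and P. Seymour. The three-in-a-tree problem. *Combinatorica* 30 (2010), 387–417.
7. M. Conforti, G. Cornuéjols, A. Kapoor and K. Vušković. Even-hole-free graphs, Parts I and II. *J. Graph Theory* 39 (2002), 6–49, and 40 (2002), 238–266.
8. L. Cook and P. Seymour. Detecting a long even hole. *European J. Combin.* 104 (2022), 103537. arXiv:2009.05691.
9. M. V. G. da Silva and K. Vušković. Decomposition of even-hole-free graphs with star cutsets and 2-joins. *J. Combin. Theory Ser. B* 103 (2013), 144–183.
10. M. Farber. On diameters and radii of bridged graphs. *Discrete Math.* 73 (1989), 249–260.
11. K.-Y. Lai, H.-I. Lu and M. Thorup. Three-in-a-tree in near linear time. *Proc. STOC 2020*, 1279–1292. arXiv:1909.07446.
12. N. Trotignon and K. Vušković. Combinatorial optimization with 2-joins. *J. Combin. Theory Ser. B* 102 (2012), 153–185.
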